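# Phase locking in polariton monotiles of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polariton condensates pumped at the vertices of the aperiodic hat tiling [1] were recently seen to synchronize in arrays of up to 13 tiles [2]. Simulations suggested that, for any number of tiles, nearest neighbours lock in phase or out of phase and the array splits into two synchronized sublattices. However, neither statement has been established for large arrays. Here we prove the first and find the limit of the second, in the condensate–reservoir network model with identical pumps, weak coupling and a small coupling phase lag β. A stable single-frequency state exists at every size, under conditions that do not depend on size. Its neighbouring phases deviate from 0 or π by at most β^σ, for any fixed σ < 1. This bound relies on the order of the tiling and fails on a randomly diluted version of the same underlying lattice. The two-sublattice pattern and its six-fold Bragg amplitudes persist up to about β⁻² tiles. This scale is sharp: beyond it the rim can remove the Bragg peaks while all condensates remain locked.

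---

Structured optical pumping can place exciton-polariton condensates on almost any planar point set, including the Penrose quasicrystal [3]. The hat, a single shape that tiles the plane only aperiodically [1], is an unusual choice because its vertices form an ordered aperiodic subset of a periodic lattice. Its linear wave properties include graphene-like spectral features [4] and pure-point diffraction [5].

Alyatkin et al. [2] realized condensation on M = 1, 4 and 13 hats and observed six-fold Bragg peaks. From phase maps for M = 1 and simulations up to M = 13, they concluded that nearest condensates lock in phase or out of phase for any M, and that the phases form two synchronized sublattices. Daníelsson and Sigurðsson [6] then studied eigenstates and transport numerically. They left the synchronization patterns open and named nonlinear networks with distance-dependent couplings as the next step.

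Existing theory of large oscillator arrays does not settle this question. Locking with a phase lag is understood rigorously on chains [7] and on rectangular arrays that separate into chains [8,9], where the boundary acts as a pacemaker. For random frequencies, continuum approximations and simulations show that a lag promotes entrainment [10,11]. Ikeda recently separated frequency locking from phase order in solvable chains with hyperuniform frequencies [12]. The hat does not separate into chains, and it is not a weakly disordered lattice. Its sites have unequal numbers of neighbours, so a lag β produces detunings of the same order as the nonlinearity that should absorb them.

Here, we prove locking on hat patches of every size and determine how far the two-sublattice pattern extends.

We use the network form of the Gross–Pitaevskii and reservoir equations [13,14], with ħ = 1:

$$
\begin{aligned}
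\dot\psi_x&=\Big[\tfrac12(Rn_x-\gamma_c)-i\big(g_c|\psi_x|^2+g_rn_x\big)\Big]\psi_x+\varepsilon\sum_{y}J(|x-y|)\,\psi_y,\\
\dot n_x&=P-\big(\gamma_r+R|\psi_x|^2\big)n_x .
\end{aligned}\tag{1}
$$

Here $R>0$ is the scattering rate, $\gamma_{c,r}>0$ are decay rates and $g_{c,r}$ are interaction strengths. The pump is the same at all sites and lies above threshold, so that $\rho_0=P/\gamma_c-\gamma_r/R>0$.

The sites are the vertices of the hats. They are centres, edge midpoints and corners of an underlying lattice of hexagons of side 2. The midpoint of the hat's long side may be counted as a fourteenth vertex or not, and our results hold for both conventions. *Bonds* join sites at the two shortest distances, 1 and √3, and $J$ vanishes otherwise.

A *patch* of radius $L\ge2$ is a set $V$ of sites with two properties, for a fixed large constant $C_0$:

- It contains all sites within $L-C_0$ of some point and none beyond $L+C_0$.
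- Any $x,y\in V$ are joined in $V$ by a path of at most $C_0(1+|x-y|)$ bonds that stays within $C_0$ of the segment $xy$.

The vertices of any set of hats that cover a disc, and each meet it, form a patch. Enlarging the disc gives every number $M$ of hats, with $M\asymp L^2$.

Interactions rotate the phase of the coupling. With $\mu=2g_r/R-2g_cP/\gamma_c^2$, we write

$$
(1+i\mu)J(1)=\pm(w_1+i\beta b_1),\qquad (1+i\mu)J(\sqrt3)=w_2+i\beta b_2, \tag{2}
$$

where $w_1,w_2>0$ and $b_1,b_2$ are fixed and $\beta>0$ measures the lag. Let $s_x=\pm1$ on hexagon corners, with the sign in (2), and $s_x=1$ elsewhere. Every shortest bond joins a corner to a midpoint, so $s_x$ is the ideal in-phase or out-of-phase pattern.

We assume that a coefficient $\kappa=\kappa_1b_1+\kappa_2b_2$, defined in Methods, is nonzero. This holds whenever $b_1b_2>0$, and it excludes only one line in the $(b_1,b_2)$ plane.

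**Theorem 1 (locking at every size).** *For each $\sigma\in(0,1)$ there are $\beta_0,c>0$, independent of the patch, with the following property. If $\beta<\beta_0$ and $0<\varepsilon\le c\beta^4$, then on every patch Eq. (1) has a solution*

$$
\psi_x=s_x\sqrt{\rho_x}\,e^{i(u_x-\omega t)},\qquad \rho_x=\rho_0+O(\varepsilon),\qquad |u_x-u_y|\le\beta^\sigma\ \text{ on every bond}, \tag{3}
$$

*with stationary reservoirs. It is exponentially stable up to a global phase. A solution of the form (3) also exists on the infinite tiling.*

Thus the sign of one coupling selects in-phase or out-of-phase locking for all $M$. The exponent cannot exceed 1 if two sites have different values of $d_x=\sum_{y\in V}b_{xy}$, where $b_{xy}$ is $b_1$ on short bonds and $b_2$ on long bonds.

Next, we ask whether the small errors on bonds accumulate. Define the phase spread $S=\max u-\min u$ and the far-field amplitude

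$$
\mathcal A(k)=\frac1{|V|\sqrt{\rho_0}}\sum_{x\in V}\psi_xe^{-ik\cdot x},
$$

from which the single-condensate form factor is omitted. Define also the *rim deficit*

$$
Q=\bar d\,|V|-\sum_{x\in V}d_x,
$$

where $\bar d$ is the mean of $d_x$ on the infinite tiling. It is a weighted count of the bonds that the patch lacks relative to the bulk. With 14 vertices per hat, $\bar d=(4b_1+10b_2)/3$.

**Theorem 2 (range of the two-sublattice order).** *The states of Theorem 1 have the following properties.*

*(a) Always $S\le C\beta L$. If $L\to\infty$ and $\beta L\to0$, then at the reciprocal vector $(p,q)$ of the hexagon lattice $|\mathcal A|\to|\mathcal A_0|$, where*

$$
\mathcal A_0=\frac{4+n_m\big[(-1)^p+(-1)^q+(-1)^{p+q}\big]\pm5\cos\frac{2\pi(p+q)}3}{9+3n_m}. \tag{4}
$$

*Here $n_m$ is the number of midpoint sites per hat, equal to 3 in the 14-vertex convention.*

*(b) Let $b_1,b_2>0$ and $Q\ge q_0L$ with $q_0>0$ fixed. Then $S\ge c\beta L$ for all small $\beta$ and all large $L$. If $\beta\to0$ and $\beta L\to\infty$, then $\mathcal A\to0$ at every reciprocal vector.*

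*(c) For $b_1,b_2>0$ there is $q_0>0$ such that, for every large $L$, some patch of radius between $L$ and $2L$ satisfies the hypothesis of (b).*

The two-sublattice picture of Ref. [2] therefore holds for $M\ll\beta^{-2}$ and cannot in general be extended further. Within this range, Eq. (4) distinguishes the two locking regimes. For $n_m=3$, the ratio of $|\mathcal A_0|^2$ on the second and first rings of peaks is 16 for in-phase locking and 64/49 for out-of-phase locking.

Finally, we show that the order of the tiling matters. The hat tiling omits 3/8 of the hexagon corners. For comparison, take all centres and midpoints, and delete each corner independently with probability 3/8.

**Theorem 3 (random dilution).** *Let $b_1\ne b_2$, and let $\beta$ be small and $\varepsilon\le c\beta^4$. Almost surely, on all sufficiently large discs of the diluted lattice, every single-frequency state with $\rho_x=\rho_0+O(\varepsilon)$ and stationary reservoirs has a bond with $|u_x-u_y|\ge c'$. The constant $c'>0$ does not depend on $\beta$.*

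In summary, stable locking on the hat extends from 13 tiles to any number, whereas the Bragg peaks can be lost beyond about $\beta^{-2}$ tiles. The disappearance of these peaks in a larger array would therefore not imply a loss of coherence.

These theorems concern the network model (1), without delay or noise. The threshold $\beta_0$ comes from compactness and is not explicit, so we do not claim that the sample of Ref. [2] lies in this regime. Lags of order one, and with them large phase offsets between the sublattices, remain open.

## Methods

### Geometry and notation

Constants $c,C$ never depend on the patch, $\beta$ or $\varepsilon$. In the basis $(1,0),(\frac12,\frac{\sqrt3}2)$, the hat has boundary points

$$
\begin{gathered}
(0,0),(-1,-1),(0,-2),(1,-2),(2,-2),(2,-1),(4,-2),\\
(5,-1),(4,0),(3,0),(2,2),(0,3),(0,2),(-1,2).
\end{gathered}
$$

The optional vertex is $(1,-2)$. The lattice $\Gamma$ of hexagon centres is generated by $a_1=(2,2)$ and $a_2=(4,-2)$. The reciprocal vector $(p,q)$ is defined by $k\cdot a_1=2\pi p$ and $k\cdot a_2=2\pi q$.

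The hat covers 4/3 lattice cells and encloses just one corner, $(2,0)$, and one midpoint, $(1,1)$. Hence all centres are sites. Per hat there are 4/3 centres, 5/3 corners and, with 14 vertices, 3 midpoints, 4 short bonds and 10 long bonds. In both conventions the sites of each hat are connected by bonds, and two midpoints at distance √3 are never both absent.

A function of sites or bonds is *local* if it is determined by the tiling within a fixed distance. We take tilings generated by the hat substitution and use two results of Baake, Gähler and Sadun [15], with $\tau$ the golden ratio.

1. Finite patterns have uniform frequencies, invariant under rotation by 60°. Level-$n$ supertiles are locally recognizable, with diameter $\asymp\tau^{2n}$ and area $\asymp\tau^{4n}$.
2. The rotation-invariant part of the cohomology $\check H^2$ of the tiling space is two-dimensional, and substitution acts on it with eigenvalues $\tau^{\pm4}$ (their Table 1).

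Real $\check H^2$ is the space of local charges on tiles modulo divergences of local flows [16].

We write $\langle\cdot\rangle$ for the mean per unit area and $(\delta u)_{xy}=u_y-u_x$. A flow is an antisymmetric function on bonds, with $\operatorname{div}j(x)=\sum_yj_{xy}$. Sums $\sum_e$ run over unoriented bonds. The first lemma follows an idea of Kelly and Sadun [17].

**Lemma 1.** *On the infinite tiling, $d-\bar d=\operatorname{div}j$, where $j$ is a rotation-covariant uniform limit of local flows.*

*Proof.* Collect the charge $d-\bar d$ on level-0 supertiles by a local rule. The resulting charge $D$ has a rotation-invariant class of mean zero. The mean is a nonzero functional on invariant classes, and substitution multiplies it by $\tau^4$. The class of $D$ is therefore in the $\tau^{-4}$ eigenspace.

Choose a marker site in each supertile by a local rule. Let $D_n$ place on level-$n$ markers the values that the rule $D$ assigns to the level-$n$ tiling. The eigenvalue relation gives

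$$
D_n-\tau^{-4}D_{n+1}=\operatorname{div}j_n .
$$

Here $j_n$ moves bounded charges from level-$n$ markers to their parents' markers, and between markers of adjacent parents. Route these along simple paths of length $O(\tau^{2n})$. Each bond lies on boundedly many such paths, so $j_n$ is local and $|j_n|\le C$.

The series $\sum_n\tau^{-4n}j_n$ converges uniformly and has divergence $D_0$. Add the local flow that collected the charge, and average over the six rotations. ∎

Restricting $j$ to the bonds of a patch gives

$$
d_x-\bar d=\operatorname{div}j(x)-q_x,\qquad |q_x|\le C,\qquad \sum_xq_x=Q, \tag{5}
$$

with $q$ supported within bounded distance of the rim.

### Reduction to phases

Put $\psi_x=s_x\sqrt{\rho_0}\,e^{a_x+iu_x}$ and $z_x=(a_x,\,n_x-\gamma_c/R)$. Equation (1) becomes

$$
\dot z_x=F(z_x)+\varepsilon(\operatorname{Re}Z_x,0),\qquad \dot u_x=-g_c\rho_0e^{2a_x}-g_rn_x+\varepsilon\operatorname{Im}Z_x,
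$$

where $Z_x=\sum_ys_xs_yJ\,e^{a_y-a_x+i(u_y-u_x)}$. We have $F(0)=0$, and

$$
F'(0)=\begin{pmatrix}0&R/2\\-2\gamma_c\rho_0&-RP/\gamma_c\end{pmatrix}
$$

has both eigenvalues in the open left half-plane.

For small $\varepsilon$ and any $u$, contraction in the maximum norm gives a unique small solution $z(u)=O(\varepsilon)$ of $\dot z=0$, uniformly in $V$. To first order, the reservoir shifts by $-2\varepsilon\operatorname{Re}Z_x/R$ and the density by $2\varepsilon P\operatorname{Re}Z_x/\gamma_c^2$. Hence $\dot u_x$ shifts by $\varepsilon\operatorname{Im}[(1+i\mu)Z_x]+O(\varepsilon^2)$.

Single-frequency states therefore correspond to solutions $(u,\Omega)$, at $t=1$, of

$$
\begin{aligned}
\Omega&=f_x+\sum_y\big[w_{xy}\sin(u_y-u_x)-\beta b_{xy}\big(1-\cos(u_y-u_x)\big)\big],\\
f_x&=t\big[\beta(d_x-\bar d)+h_x(u)\big].
\end{aligned}\tag{6}
$$

From now on $t\in[0,1]$ is a homotopy parameter. The remainder $h$ is continuous and invariant under a global phase shift, and $|h_x|\le C\varepsilon\le\beta^4$.

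Set $G=\max|\delta u|$ and $\ell=\min(L,\beta^{-2})$. By (5), any $\varphi$ supported in a ball of radius $1\le\rho\le C\ell$ satisfies

$$
\Big|\sum_xf_x\varphi_x\Big|\le C\beta\rho\,\big(\|\delta\varphi\|_2+\|\varphi\|_\infty\big). \tag{7}
$$

For $\rho\ge2$ let $W(\rho)=\max_{|x-y|\le\rho}|u_x-u_y|$. The path property gives

$$
G\le W(2)\le CG,\qquad W(k\rho)\le CkW(\rho)\quad(k\ge1). \tag{8}
$$

### Effective coefficients

We adapt the cell problem of homogenization theory [18]. Complete the local flows in the norm $\langle F^2\rangle^{1/2}$, and let $\mathcal P$ be the closure of $\{\delta\chi:\chi\text{ local}\}$. Let $\xi_1,\xi_2$ be the Cartesian coordinates and $\xi_0=0$. Orthogonal projection gives unique $F_k\in\delta\xi_k+\mathcal P$ such that the currents

$$
I_0=wF_0+j,\qquad I_1=wF_1,\qquad I_2=wF_2
$$

are orthogonal to $\mathcal P$, that is, divergence-free.

**Lemma 2.** *Each $I_k$ is a limit of local divergence-free flows, and $F_1\neq0$.*

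*Proof.* By local rules, choose a path from each site to a nearby centre, and a path representing each edge of $\Gamma\cong\mathbb Z^2$. Reroute every bond from its tail to the tail's centre, through $\Gamma$ to the head's centre, and on to its head. This defines a bounded local operator $T$ on flows that preserves divergence. Thus $I-TI$ is a limit of local divergence-free flows for any $I$.

If $\operatorname{div}I=0$, the contributions between sites and centres cancel, and $TI$ represents a stationary divergence-free flow on $\mathbb Z^2$. Subtract from it its projection on the closure of the rotated gradients of local functions. The remainder is both divergence-free and curl-free, so its components are stationary, square-integrable and harmonic. They are therefore translation invariant, and constant by ergodicity. Constants and rotated local gradients represent local divergence-free flows, which proves the first claim.

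A suitable constant flow is orthogonal to $\mathcal P$ but not to $\delta\xi_1$. Hence $F_1\ne0$. ∎

Six-fold symmetry forces invariant vectors to vanish and invariant symmetric tensors to be scalar. For $k,l\in\{1,2\}$ we obtain

$$
\langle I_k\,\delta\xi_l\rangle=\langle wF_kF_l\rangle=A\delta_{kl},\quad \langle bF_kF_l\rangle=\kappa\delta_{kl},\quad \langle I_0\,\delta\xi_l\rangle=\langle bF_0F_l\rangle=0. \tag{9}
$$

This defines $\kappa=\kappa_1b_1+\kappa_2b_2$. The coefficients satisfy $\kappa_i\ge0$ and $\kappa_1w_1+\kappa_2w_2=A>0$. We also set $\kappa_0=\langle bF_0^2\rangle$.

### Continuum limit

The next lemma uses oscillating test functions, as in Ref. [19] for equations with a quadratic gradient term.

**Lemma 3.** *Take a sequence of solutions of (6) with $\beta,G\to0$. Take scales $r\to\infty$ and $m>0$ such that $r\le C\ell$, $\beta m\le1$ and, for a fixed $\alpha_0>0$,*

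$$
W(kr)\le Cm\max(k^{\alpha_0},k)\qquad(kr\ge2).
$$

*Assume either (I) $\beta r/m\to0$, or (II) $m=\beta r$ and $t=1$. Along a subsequence, $\beta m\to\theta$ and there is a number $E$ with the following property.*

*For any base sites $x_*$, use coordinates $X=(x-x_*)/r$. Along a further subsequence, the patches converge to a disc, half-plane or plane $U$, and $v_n=(u-u_{x_*})/m$ converges locally uniformly to $v\in C(\bar U)\cap H^1_{\rm loc}(\bar U)$. For all $\varphi\in C_c^\infty(\mathbb R^2)$,*

$$
\int_U\Big[A\nabla v\cdot\nabla\varphi+\big(E+\theta\kappa|\nabla v|^2\big)\varphi\Big]+\int_{\partial U}\varphi\,d\nu=0. \tag{10}
$$

*In case (I), $\nu=0$. In case (II), $\nu$ is the limit of the point masses $q_x/r$.*

*Proof.* Convergence of $v_n$ follows from the Arzelà–Ascoli theorem. Multiplying (6) by $\varphi_x/m$ and summing gives

$$
\sum_e\tilde w\,\delta v_n\,\delta\varphi+\frac\Omega m\sum_x\varphi+\beta m\sum_e\tilde b\,\bar\varphi\,(\delta v_n)^2=\frac1m\sum_xf\varphi. \tag{11}
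$$

Here $\bar\varphi$ is the mean over the two ends of a bond, and $\tilde w\to w$, $\tilde b\to b$ uniformly because $G\to0$.

*Energy bound.* Let $\zeta(X)$ be a cutoff on a small ball of fixed radius centred in $\bar U$. Take $\varphi=\zeta^2(v_n-\text{const})$, with the constant chosen so that $\sum\varphi=0$. For $\mathcal E=\sum_e\overline{\zeta^2}(\delta v_n)^2$, Eqs. (7) and (11) give

$$
c\,\mathcal E\le C(1+\mathcal E^{1/2})+C\,\mathcal E\operatorname{osc}v_n .
$$

The oscillation on the ball is small by hypothesis, so $\mathcal E\le C$. Linear interpolation between hexagon centres then shows that $v\in H^1_{\rm loc}(\bar U)$.

Taking $\varphi=\zeta^2$ shows that $\Omega r^2/m$ is bounded. Let $E'$ be its subsequential limit, multiplied by the density of sites. It does not depend on the base sites.

*Comparison functions.* Fix a smooth $y(X)$ and $\eta>0$. Choose local $\chi_k$ with $\delta(\xi_k+\chi_k)$ within $\eta$ of $F_k$. Put $p_k=\partial_ky$ for $k=1,2$, and $p_0=0$ in case (I), $p_0=1$ in case (II). Define

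$$
y_n=y+r^{-1}\sum_{k=0}^2p_k\chi_k .
$$

By Lemma 2 and uniform frequencies, $rw\,\delta y_n+p_0j$ agrees with $\sum_kp_kI_k^\eta$ up to $O(\eta)+o(1)$ in root mean square. Here $I_k^\eta$ are local divergence-free flows within $\eta$ of $I_k$.

Let $z_n\to z$ locally uniformly, with locally bounded energy. For any local divergence-free $I$ and smooth $\zeta$ of compact support in $U$, summation by parts gives

$$
r^{-1}\sum_e\bar\zeta\,I\,\delta z_n=-r^{-1}\sum_e\bar z_n\,I\,\delta\zeta\ \longrightarrow\ \sum_{l=1}^2\langle I\,\delta\xi_l\rangle\int_U\zeta\,\partial_lz .
$$

The limit of the first expression is the same when $\zeta$ reaches $\partial U$. Indeed, by Cauchy–Schwarz, a boundary strip contributes at most a constant times the square root of its area. With (9) we obtain

$$
\sum_e\bar\zeta\,\big(w\,\delta y_n+p_0j/r\big)\,\delta z_n=A\int_U\zeta\,\nabla y\cdot\nabla z+O(\eta)+o(1). \tag{12}
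$$

*Strong convergence.* The right side of (11) is $o(1)$ in case (I). In case (II) it is $-r^{-1}\sum_ej\,\delta\varphi-r^{-1}\sum_xq\varphi+o(1)$.

Insert $\varphi=\zeta^2(v_n-y_n)$. Every term in which $v_n-y_n$ is not differenced is bounded by $C\sup|v-y|+o(1)$. Subtract (12), with cutoff $\zeta^2$ and $z_n=v_n-y_n$. This gives

$$
\limsup\sum_e\overline{\zeta^2}\,w\,[\delta(v_n-y_n)]^2\le C\big(\sup|v-y|+\|\nabla y\|_2\|\nabla(v-y)\|_2\big)+O(\eta), \tag{13}
$$

with norms taken near the support of $\zeta$. The right side becomes arbitrarily small if we choose first $y$ and then $\eta$.

We may therefore replace $v_n$ by $y_n$ in (11). By (12), the current terms tend to $A\int\nabla v\cdot\nabla\varphi$. By (9), the quadratic term tends to $\theta\int(\kappa|\nabla v|^2+p_0\kappa_0)\varphi$. This is (10), with $E=E'+\theta p_0\kappa_0$. ∎

By approximation, (10) also holds for compactly supported $\varphi\in C(\bar U)\cap H^1$. We use the Cole–Hopf substitution, as in Refs. [10,11]. Put $\lambda=\theta\kappa/A$ and $Y=(1-e^{-\lambda v})/\lambda$, with $Y=v$ if $\lambda=0$. Replacing $\varphi$ by $e^{-\lambda v}\varphi$ gives

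$$
A\int_U\nabla Y\cdot\nabla\varphi=-E\int_Ue^{-\lambda v}\varphi-\int_{\partial U} e^{-\lambda v}\varphi\,d\nu. \tag{14}
$$

In particular $A\Delta Y=E(1-\lambda Y)$ in $U$, so $v$ is real-analytic there.

### An estimate independent of size

The following compactness argument is in the spirit of Avellaneda and Lin [20].

**Lemma 4.** *For each $\alpha\in(0,1)$ there are $G_0,\beta_0,C>0$ such that every solution of (6) with $G\le G_0$ and $\beta<\beta_0$ satisfies*

$$
W(\rho)\le C\beta\ell\,(\rho/\ell)^\alpha\qquad(2\le\rho\le\ell). \tag{15}
$$

*Proof.* A ball of radius $\rho\ge1$ about a site of a patch contains $\asymp\min(\rho,L)^2$ sites. Join all pairs in the ball by the paths in the definition of a patch. These have length $O(\rho)$, and each bond lies on $O(\rho^3)$ of them, which yields the Poincaré inequality.

Volume doubling and the Poincaré inequality imply the Harnack inequality on graphs [21]. Hence there is $\alpha_0\in(0,\alpha)$ such that, on any local limit of patches, every $w$-harmonic function with growth $O(|x|^{\alpha_0})$ is constant.

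For $N\ge1$ put $\Phi(\rho)=\max(\rho^{\alpha_0},\rho^\alpha/N)$. We may assume that $u$ is nonconstant. Let $r\ge2$ maximize $\min(W(r),\beta^{-1})/\Phi(r)$, and put $m=\min(W(r),\beta^{-1})$. Then $r\le CL$ and

$$
W(\rho)\le m\,\Phi(\rho)/\Phi(r)\quad\text{whenever the right side is below }\beta^{-1}. \tag{16}
$$

Together with (8), this gives $G\le m\le W(r)\le Cm$.

We claim that $m\le C\beta r$ for suitable $N,C,G_0,\beta_0$. Otherwise there is a sequence with $N\to\infty$, $\beta,G\to0$ and $\beta r/m\to0$. Take $x_*$ to be one end of a pair attaining $W(r)$. Every limit of $(u-u_{x_*})/m$ is then nonconstant.

*Suppose that $r$ stays bounded.* Then $f/m\to0$ uniformly. Evaluating (6) at a maximum and at a minimum of $u$ gives $\Omega/m\to0$. The limit is therefore $w$-harmonic. By (16) its growth is $O(|x|^{\alpha_0})$, so it is constant, a contradiction.

*Suppose that $r\to\infty$.* Since $m\le\beta^{-1}$, we have $r=o(\beta^{-2})$, and case (I) of Lemma 3 applies. If $Y$ is bounded above and $E\ge0$, then (14) with $\varphi=\zeta^2e^Y$ gives

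$$
\int_U\zeta^2e^Y\Big(\tfrac A2|\nabla Y|^2+Ee^{-\lambda v}\Big)\le C\int|\nabla\zeta|^2 .
$$

In two dimensions, logarithmic cutoffs $\zeta\to1$ make the right side tend to zero. Thus $E=0$ and $Y$ is constant. The same holds if $Y$ is bounded below and $E\le0$.

Base sites at a global maximum of $u$ give $Y\le0$, which excludes $E>0$. Base sites at a global minimum exclude $E<0$. Since $E$ is independent of the base sites, $E=0$.

Now return to $x_*$. If $\theta>0$, then $\lambda\ne0$ because $\kappa\ne0$. So $Y$ is bounded on one side by $1/\lambda$, and it is constant. If $\theta=0$, then $v$ is harmonic with zero normal derivative, and (16) gives $|v(X)|\le(1+|X|)^\alpha$. It is constant on a disc, and on a plane or half-plane by reflection and Liouville's theorem. This contradiction proves the claim.

The claim and $m\le\beta^{-1}$ give $mr^{-\alpha}\le C\beta\ell^{1-\alpha}$. Also $\Phi(\rho)/\Phi(r)\le N(\rho/r)^\alpha$. Hence (16) yields (15) for $\rho\le\max(2,c\ell)$, and (8) extends it to $\rho\le\ell$. ∎

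### Existence and stability

*Proof of Theorem 1.* Choose $\alpha$ with $2\alpha-1>\sigma$. By Lemma 4, for small $\beta$ every solution with $G\le G_0$ satisfies

$$
G\le C\beta^{2\alpha-1}\le\beta^\sigma<G_0 .
$$

For large $C_1$, Eq. (6) therefore has no solution on the boundary of the set $\{\sum u=0,\ G<G_0,\ |\Omega|<C_1\}$, for any $t$.

At $t=0$ each summand in (6) has the sign of $u_y-u_x$. Evaluating at the extrema of $u$ shows that $(u,\Omega)=(0,0)$ is the only solution in this set. It is nondegenerate because the patch is connected. The Brouwer degree is thus ±1, and a solution exists at $t=1$. A diagonal subsequence of growing patches gives the solution on the infinite tiling.

For stability, the linearization in $(u,z)$ has the block form

$$
\begin{pmatrix}\varepsilon B_{11}&B_{12}\\ \varepsilon B_{21}&B_{22}\end{pmatrix},\qquad B_{22}=F'(0)+O(\varepsilon),\qquad B_{11}\mathbf 1=B_{21}\mathbf 1=0 .
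$$

Use the submultiplicative norm $\|B\|_H=\max_x\sum_y|B_{xy}|H^{\operatorname{dist}(x,y)}$, with graph distance and a constant $H$ fixed below. All blocks are uniformly bounded in this norm. Contraction solves

$$
B_{22}K+B_{21}=\varepsilon K(B_{11}+B_{12}K),\qquad K\mathbf 1=0 .
$$

The change of variables $z\mapsto z-\varepsilon Ku$ makes the linearization triangular. One diagonal block is $F'(0)+O(\varepsilon)$, which is stable. The other is $\varepsilon\mathcal L$, where $\mathcal L=\mathcal L_0+\mathcal L_1$ and $\|\mathcal L_1\|_H=O(\varepsilon)$. Both matrices have zero row sums. The off-diagonal entries of $\mathcal L_0$ lie on bonds and equal $w\cos\delta u-\beta b\sin\delta u\ge c_1>0$.

The entries of $\mathcal L_1$ have no fixed sign, and the spectral gap of $\mathcal L_0$ may be very small. We therefore use positivity of the resolvent.

Fix a constant $a\ge4(\|\mathcal L_0\|_\infty+1)$, independent of the patch. The matrix $\mathcal R=(2a-\mathcal L_0)^{-1}$ is strictly positive. Its defining equation gives $\mathcal R_{yx'}\le H\mathcal R_{xx'}$ for every bond $xy$ and site $x'$, with $H=3a/c_1$. Hence $|\mathcal L_1\mathcal R|\le\|\mathcal L_1\|_H\mathcal R$ entrywise.

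For small $\varepsilon$, the matrix $\mathcal T=(a+\mathcal L_1)\mathcal R$ is thus positive, with row sums 1/2. It follows that

$$
\mathcal B=a(a-\mathcal L)^{-1}=a\,\mathcal R\sum_{k\ge0}\mathcal T^k
$$

is strictly positive and stochastic. Since $\|\mathcal B-1\|_\infty\le1/3$, the same is true of $2\mathcal B-1=(a+\mathcal L)(a-\mathcal L)^{-1}$.

By Perron's theorem, this matrix has the simple eigenvalue 1 and all other eigenvalues inside the unit circle. So $\mathcal L$ has a simple zero eigenvalue, corresponding to the global phase, and all its other eigenvalues have negative real part. ∎

### Phase spread and Bragg amplitudes

*Proof of Theorem 2(a).* Equations (8) and (15) give $S\le C\beta L$. If $\beta L\to0$, then $\psi_x/\sqrt{\rho_0}\to s_x$ uniformly, up to a global phase.

Modulo $\Gamma$, midpoints lie at $a_1/2$, $a_2/2$ and $(a_1+a_2)/2$, and corners at $\pm(a_1+a_2)/3$. By six-fold symmetry, each midpoint class has $n_m/3$ sites per hat and each corner class has 5/6. Summing these contributions with that of the 4/3 centres gives (4). ∎

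*Proof of Theorem 2(b).* Take any sequence with $\beta\to0$ and $L\to\infty$. It suffices to prove the assertions along a subsequence. By Lemma 4, case (II) of Lemma 3 applies with $r=\ell$ and $m=\beta\ell$.

If $L/r$ stays bounded, then $U$ is a disc and $\nu(\partial U)\ge q_0$. A constant cannot solve (10), so $v$ is nonconstant and $S\ge cm\ge c'\beta L$.

If $L/r\to\infty$, then $\theta=1$, and $\kappa>0$ by assumption. Taking $\varphi=\zeta^2$ in (10) and completing the square gives

$$
E\int_U\zeta^2+\int\zeta^2\,d\nu\le\frac{A^2}{\kappa}\int|\nabla\zeta|^2 .
$$

Let $\zeta(X)=\zeta_0(|X|/k)$ for a fixed cutoff $\zeta_0$. The right side is independent of $k$. Average the centre of $\zeta$ around the circle of radius $L$. By (5), the average of $r^{-1}\sum q\zeta^2$ is $ckQ/L+o(1)$. Some choice of base sites therefore gives $\int\zeta^2d\nu\ge ckq_0$, and a large $k$ forces $E<0$.

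For every choice of base sites we now have $A\Delta v=E+\kappa|\nabla v|^2$ with $E<0$, so $v$ has no interior local minimum. By compactness, there is $c>0$ such that eventually every site at depth at least $2r$ has a site within distance $r$ where $u$ is lower by $cm$. Starting from the centre and repeating this step $\lfloor L/2r\rfloor$ times gives $S\ge c'\beta L$.

In both cases every limit $v$ is analytic and nonconstant, so $\nabla v\ne0$ almost everywhere.

Suppose now that $\beta L\to\infty$, so that $\beta r\to\infty$. Let $Z$ be a weak limit of $e^{iu}$ on the rescaled centres. For $a\in\mathbb R^2$, choose $a_n\in\Gamma$ with $\beta a_n\to a$. We claim that, locally in mean square,

$$
u_{x+a_n}-u_x\to a\cdot\nabla v .
$$

For $my_n$ in place of $u$, the limit is $a\cdot\nabla y$ by Taylor's formula. Summing along paths bounds the mean square of the difference by $C|a|^2\|\delta(v_n-y_n)\|_2^2$, which is arbitrarily small by (13). This proves the claim.

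Since $a_n/r\to0$, it follows that $Z=Ze^{ia\cdot\nabla v}$ for all $a$, and hence $Z=0$. This holds for every choice of base sites, so the mean of $e^{iu}$ over the centres of the patch tends to zero.

Finally, $G\to0$, and $s_xe^{-ik\cdot x}$ is a local function with site mean $\mathcal A_0$. Up to a global phase, $\mathcal A$ is therefore $\mathcal A_0$ times the mean of $e^{iu}$, plus $o(1)$. Thus $\mathcal A\to0$. ∎

*Proof of Theorem 2(c).* By local rules, attach each midpoint site to an adjacent centre and each corner site to an adjacent midpoint site. This assigns a centre $c(x)$ to every site. Put $V_\rho=\{x:|c(x)|\le\rho\}$.

A distant centre has two consecutive neighbours in $\Gamma$ within 60° of the inward direction. At least one of the two intervening midpoints is a site. Every site of $V_\rho$ can therefore reach any fixed depth in boundedly many steps, so $V_\rho$ is a patch.

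Its deficit is the total weight $b$ of the bonds leaving $V_\rho$, minus $\sum_{V_\rho}\operatorname{div}j$ evaluated on the infinite tiling. The first term is at least $c\rho$.

Average the second term over $\rho\in[L,2L]$ with a smooth weight. This gives $-\sum_ej\,\delta[\zeta(c(x)/L)]$ for a smooth, compactly supported $\zeta$. By uniform frequencies, it equals

$$
-L\,\langle j\,\delta c\rangle\cdot\int\nabla\zeta+o(L)=o(L).
$$

Hence $Q\ge q_0\rho$ for some $\rho\in[L,2L]$. ∎

### Random dilution

*Proof of Theorem 3.* The reduction to (6) requires only bounded degree, and the constant $\bar d$ can be absorbed into $\Omega$. Average (6) over an interior square of side $\beta^{-2}$. The sine terms cancel except at its boundary, so

$$
|\Omega-\beta d_\square|\le C\beta^2+C\beta G^2,
$$

where $d_\square$ is the mean of $d_x$ over the square.

Almost surely, every sufficiently large disc contains one such square with all corners present and one with none. A full lattice cell has 6 sites, 6 short bonds and 12 long bonds, so $d_\square=2b_1+4b_2+O(\beta^2)$. Without corners it has 4 sites and 12 long bonds, so $d_\square=6b_2+O(\beta^2)$. Subtracting gives $2|b_1-b_2|\le C\beta+CG^2$, and hence $G\ge c'$ for small $\beta$. ∎

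## Declarations

**Data availability.** This work is analytical. No experimental or numerical data were generated.
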